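# Symmetric tests are inefficient: a short proof by averaging two parameters at a time

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lockhart proved that permutation-invariant tests of homogeneity have asymptotically no power beyond their level against alternatives at bounded Euclidean distance from the null. We give an elementary proof of about one page. By symmetry, replacing two parameters by their average changes the power only to second order. The second-order coefficient tends to zero because one observation has little influence on a symmetric test. The argument covers exponential families of any fixed dimension and Lockhart's non-exponential models together, and it yields a finite-sample inequality.

## 1. The theorem and earlier work

Let $P_\theta$ be a parametric family with densities $p_\theta$. For $m=(m_1,\dots,m_n)$, write $E_m$ for expectation when the $X_i\sim P_{m_i}$ are independent. Let $\bar m$ denote both $n^{-1}\sum_i m_i$ and the constant vector with this entry, so that $\|m-\bar m\|^2=\sum_i|m_i-\bar m|^2$. A *symmetric test* is a measurable function $T(x_1,\dots,x_n)\in[0,1]$ that is unchanged by permutations of its arguments.

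The main result of Lockhart [1] is that, for each compact set $\Theta_0$ of parameters and each $\delta<\infty$,

$$
\sup\bigl\{|E_mT-E_{\bar m}T| :\ T\text{ symmetric},\ m\in\Theta_0^n,\ \|m-\bar m\|\le\delta\bigr\}\longrightarrow0 . \tag{1}
$$

This is his Theorem 2 for one-parameter exponential families, his Theorem 5 for general smooth one-parameter families, and his Theorem 6 for multiparameter exponential families.

**Lockhart's proof** follows Čibisov [2] in averaging the likelihood ratio over permutations. It uses contiguity, characteristic functions, Hájek's coupling of sampling with and without replacement [3], and a bootstrap limit theorem in the Wasserstein metric. For general families it also separates the large and small entries of $m-\bar m$ and applies a conditional permutation central limit theorem.

**The shortest other route** that I know of in the literature uses the work of Han and Niles-Weed [4], refined in [5, 6]. Put $\bar P=n^{-1}\sum_iP_{m_i}$, and let $\mathbb P_n$ be the law of the randomly permuted sample. They prove

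$$
1+\chi^2(\mathbb P_n\,\|\,\bar P^{\otimes n})=\frac{n^n}{n!}\operatorname{per}(G)\le\prod_{i=2}^n\frac1{1-\lambda_i},
$$

where $G_{ij}=n^{-1}\int dP_{m_i}\,dP_{m_j}/d\bar P$ has eigenvalues $1=\lambda_1\ge\dots\ge\lambda_n$. Their permanent bounds rest on complex Gaussian integrals or on inequalities for elementary symmetric polynomials.

To deduce (1), one must still control the eigenvalues and compare $\bar P^{\otimes n}$ with $P_{\bar m}^{\otimes n}$. A plain second-moment calculation does not give the latter comparison, since $\chi^2(P_{m_i}\|P_{\bar m})$ can be infinite even for exponential distributions.

## 2. What is new

Let $K\subset\mathbb R^d$ be compact and convex. Let $p_\theta>0$ be probability densities with respect to a measure $\mu$. Assume that, for every $x$, the function $\theta\mapsto p_\theta(x)$ is twice differentiable on a neighbourhood of $K$. Put

$$
D_\theta=|\nabla p_\theta|+\|\nabla^2p_\theta\|_{\rm op},
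$$

with derivatives taken in $\theta$.

**Theorem A.** *Suppose that $D_\theta/p_\theta$ is uniformly integrable, in the sense that*

$$
\lim_{A\to\infty}\ \sup_{\theta\in K}\int\bigl(D_\theta/p_\theta-A\bigr)_+\,dP_\theta=0. \tag{2}
$$

*Then there are numbers $\varepsilon_n\to0$, depending only on the family and on $K$, such that*

$$
|E_mT-E_{\bar m}T|\le\varepsilon_n\,\|m-\bar m\|^2 \tag{3}
$$

*for all $n\ge2$, all $m\in K^n$ and all symmetric tests $T$.*

Inequality (3) implies (1) at once. Section 4 checks (2) in Lockhart's models.

The main contribution is the proof. It never forms the likelihood ratio of the sample. It needs no central limit theorem, contiguity argument, permanent or eigenvalue estimate, and it treats large and small entries of $m-\bar m$ alike. Its probabilistic core is the variance of an i.i.d. average. It also dispenses with three of the five hypotheses of Lockhart's Theorem 5, and Section 5 shows that it gives the $n^{1/4}$ rate that he derived heuristically.

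The two devices combined here are known.

- Step 1 is a variant of the "privacy blanket" argument of Balle, Bell, Gascón and Nissim [7], which extracts a common component from all the distributions. Related stability estimates for symmetrized product measures are much older; see Hannan and Huang [8].
- Averaging two coordinates at a time is the classical smoothing argument behind the arithmetic–geometric mean inequality and Schur convexity [9]. Hoeffding [10] used a two-coordinate extremal argument for Bernoulli trials.

For Bernoulli trials, a bound of the quadratic form (3) is due to Ehm [11]. No result from these works is assumed below.

## 3. Proof of Theorem A

### Choice of dominating measure

By continuity and compactness, $b(x)=\min_{\theta\in K}p_\theta(x)$ is positive. Let $c=\int b\,d\mu\in(0,1]$. Replace $\mu$ by the probability measure $\nu=b\mu/c$, and $p_\theta$ by $cp_\theta/b$. This changes neither $P_\theta$ nor $D_\theta/p_\theta$, and now $p_\theta\ge c$ for all $\theta\in K$. Norms of functions below refer to $\nu$.

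The quantity $\int(p_\theta-L)_+\,d\nu=1-\int\min(p_\theta,L)\,d\nu$ is continuous in $\theta$ and decreases to $0$ as $L\to\infty$. By Dini's theorem it does so uniformly on $K$. Since

$$
(D_\theta-AL)_+\le(D_\theta-Ap_\theta)_++A(p_\theta-L)_+,
$$

choosing first $A$ large in (2) and then $L$ large gives

$$
\tau(M):=\sup_{\theta\in K}\int(D_\theta-M)_+\,d\nu\longrightarrow0\qquad(M\to\infty).
$$

In particular $\tau(0)<\infty$, because $\tau(0)\le M+\tau(M)$. Take $M=n^{1/4}$ and define

$$
\varepsilon_n=(1+\tau(0))\left(\frac{M}{\sqrt{c(n-1)}}+2\tau(M)\right).
$$

These numbers are positive and tend to $0$.

### Step 1. One observation has little influence

Fix a symmetric test $T$ and parameters $y_3,\dots,y_n\in K$. Let $Y_1,Y_2\sim\nu$ and $Y_k\sim P_{y_k}$ for $k\ge3$, all independent. Then

$$
\Lambda(g,f)=E\bigl[g(Y_1)f(Y_2)\,T(Y_1,\dots,Y_n)\bigr]
$$

is a symmetric bilinear form on $L^1(\nu)$. We claim that if $\int g\,d\nu=0$, then

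$$
|\Lambda(g,f)|\le\|f\|_1\left(\frac{M}{\sqrt{c(n-1)}}+2\int(|g|-M)_+\,d\nu\right). \tag{4}
$$

Generate each $Y_k$, $k\ge3$, using an independent coin. With probability $c$ draw it from $\nu$, and otherwise draw it from $(P_{y_k}-c\nu)/(1-c)$. Let $S$ consist of the index $1$ and those $k\ge3$ for which the first option was chosen.

Given $S$, the variables $Y_k$ with $k\in S$ are i.i.d. with law $\nu$ and independent of the others. Since $T$ is symmetric, we may therefore replace $g(Y_1)$ in the definition of $\Lambda$ by

$$
\bar g=\frac1{|S|}\sum_{k\in S}g(Y_k).
$$

As $0\le T\le1$ and $Y_2$ is independent of $\bar g$, this gives $|\Lambda(g,f)|\le\|f\|_1\,E|\bar g|$.

Split $g$ into its truncation $\max(-M,\min(g,M))$ and a remainder, and centre both parts. The first part has variance at most $M^2$. The second has $L^1$ norm at most $2\int(|g|-M)_+\,d\nu$. Hence

$$
E|\bar g|\le M\sqrt{E|S|^{-1}}+2\int(|g|-M)_+\,d\nu .
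$$

Finally, $|S|-1$ is binomial with parameters $n-2$ and $c$, so

$$
E|S|^{-1}=\int_0^1(1-c+cz)^{n-2}\,dz\le\frac1{c(n-1)}.
$$

This proves (4).

### Step 2. Averaging two parameters

Let $y=(u+h,u-h,y_3,\dots,y_n)\in K^n$ with $h\ne0$, and let $y'=(u,u,y_3,\dots,y_n)$. The difference quotients

$$
g_\pm=\frac{p_{u\pm h}-p_u}{|h|},\qquad g_0=\frac{p_{u+h}+p_{u-h}-2p_u}{|h|^2}
$$

all have integral zero. Because $\Lambda$ is bilinear and symmetric,

$$
\begin{aligned}
E_yT-E_{y'}T&=\Lambda(p_{u+h},p_{u-h})-\Lambda(p_u,p_u)\\
&=|h|^2\bigl\{\Lambda(g_0,p_u)+\Lambda(g_+,g_-)\bigr\}.
\end{aligned}\tag{5}
$$

Taylor's formula gives, almost everywhere,

$$
|g_\pm|\le\int_0^1D_{u\pm vh}\,dv,\qquad |g_0|\le\int_{-1}^1(1-|v|)\,D_{u+vh}\,dv .
$$

Each right-hand side is an average of functions $D_\theta$ with $\theta\in K$. By Jensen's inequality, each of the three quotients $g$ therefore satisfies $\|g\|_1\le\tau(0)$ and $\int(|g|-M)_+\,d\nu\le\tau(M)$. Applying (4) to both terms of (5) yields

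$$
|E_yT-E_{y'}T|\le\varepsilon_n|h|^2. \tag{6}
$$

By symmetry, the same bound holds when any other pair of coordinates is averaged.

### Step 3. The maximum is at the constant vector

On the compact set $\{y\in K^n:\bar y=\bar m\}$, consider

$$
F(y)=|E_yT-E_{\bar m}T|-\varepsilon_n\|y-\bar m\|^2 .
$$

This function is continuous by Scheffé's lemma, so it attains its maximum.

Suppose that $y$ has two unequal coordinates $u\pm h$. Averaging them preserves $\bar y$ and reduces $\|y-\bar m\|^2$ by exactly $2|h|^2$. By (6), it increases $F$ by at least $\varepsilon_n|h|^2>0$.

The maximum is therefore attained at the constant vector $\bar m$, where $F=0$. Hence $F(m)\le0$, which is (3). ∎

*A note on Taylor's formula.* Step 2 does not need continuous second derivatives. Since $\tau(0)<\infty$, Tonelli's theorem shows that $v\mapsto D_{u+vh}(x)$ is integrable on $[-1,1]$ for almost every $x$. An everywhere differentiable function with integrable derivative satisfies the fundamental theorem of calculus [12, Theorem 7.21].

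## 4. Lockhart's theorems

### Exponential families (Theorems 2 and 6 of [1])

Let $p_\theta(x)=\exp\{\theta\cdot x-\beta(\theta)\}$ with $x\in\mathbb R^d$. Let $\Theta$ be the interior of the natural parameter space, and let $\Theta_0\subset\Theta$ be any compact set. Since $\Theta$ is convex, the convex hull $K$ of $\Theta_0$ is a compact subset of $\Theta$.

The function $\beta$ is smooth on $\Theta$, and

$$
\frac{\nabla p_\theta}{p_\theta}=x-\nabla\beta(\theta),\qquad
\frac{\nabla^2p_\theta}{p_\theta}=(x-\nabla\beta(\theta))(x-\nabla\beta(\theta))^{\mathsf T}-\nabla^2\beta(\theta).
$$

Thus $D_\theta/p_\theta\le C(1+|x|^2)$ for $\theta\in K$. The fourth moments of $P_\theta$ are polynomials in the derivatives of $\beta$, so they are bounded on $K$. Hence $D_\theta/p_\theta$ has bounded second moments. This gives (2), and (1) follows. ∎

Lockhart assumes an open parameter set explicitly in Theorem 2 and leaves it implicit in Theorem 6. The assumption cannot be dropped. Take $p_\theta(x)\propto e^{\theta x}x^{-3/2}$ on $[1,\infty)$ for $\theta\le0$, and $m=(-1,0,\dots,0)$. The event $\{\max_iX_i>n^{3/2}\}$ then has probability tending to $1$ under $m$ and to $0$ under $\bar m$.

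His introductory Theorem 1, on orthogonally invariant tests of $m=0$ in the model $N(m,I_n)$, is a special case. Such a test is symmetric and its power depends only on $\|m\|$. We may therefore take $m=(a,-a,0,\dots,0)$ with $|a|\le\delta$, for which $\bar m=0$.

### General one-parameter families (Theorem 5 of [1])

Here $p_\theta(x)=e^{\phi(x,\theta)}$, where $\phi$ has first and second derivatives $\phi_1,\phi_2$ in $\theta$. Under $P_\theta$, the score $\phi_1(X,\theta)$ has mean zero and finite variance $\iota(\theta)$. Of Lockhart's five hypotheses we use one, together with the diagonal case of another:

- **(a)** The variables $\phi_2(X,\theta)+\iota(\theta)$, with $X\sim P_\theta$, are uniformly integrable.
- **(b)** The law of $\phi_1(X,\theta)$ under $P_\theta$ is continuous in the quadratic Wasserstein topology. That is, $\theta\mapsto\int\gamma(\phi_1(x,\theta))\,dP_\theta(x)$ is continuous for every continuous $\gamma$ of at most quadratic growth.

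Lockhart states his hypotheses on $\Theta_0$, but his proof also applies them at $\bar m$ and at the intermediate points of Taylor expansions about $\bar m$. We accordingly read them as holding on a compact interval $K\supset\Theta_0$. Disconnected parameter sets are treated in the remark below.

By (b), $\iota$ is bounded on $K$. Also by (b), $\int(\phi_1^2-A)_+\,dP_\theta$ is continuous in $\theta$. It decreases to $0$ as $A\to\infty$, and does so uniformly by Dini's theorem. So $\phi_1^2$ is uniformly integrable. Now

$$
D_\theta/p_\theta=|\phi_1|+|\phi_2+\phi_1^2|\le1+2\phi_1^2+|\phi_2+\iota|+\iota .
$$

Together with (a), this gives (2), and (1) follows. ∎

*Remark.* Conclusion (1) persists if (a) and (b) hold only on a fixed finite union $K$ of disjoint compact intervals containing the $m_i$ and $\bar m$.

Since $\|m-\bar m\|\le\delta$, only boundedly many $m_i$ lie outside the interval $J$ that contains $\bar m$. Replace them by $\bar m$, one at a time. Neither Step 1 nor the uniform convergence $\int(p_\theta-M)_+\,d\nu\to0$ used convexity. So (4), with $g=p_{m_i}-p_{\bar m}$, shows that each replacement changes the power by $o(1)$, uniformly.

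The resulting vector $y\in J^n$ has $\|y-\bar y\|\le\delta$ and $|\bar y-\bar m|=O(1/n)$. Theorem A gives $E_yT-E_{\bar y}T=o(1)$. Integrating the derivative of $p_\theta^{\otimes n}$ and using Cauchy–Schwarz gives

$$
|E_{\bar y}T-E_{\bar m}T|\le|\bar y-\bar m|\sqrt{n\max_K\iota}=O(n^{-1/2}).
$$

## 5. A by-product: the rate $n^{1/4}$

This section is not needed for (1). In [1, §3.1], Lockhart argues heuristically that, in exponential families, the power should still approach the level when $\max_i|m_i-\bar m|\to0$ and $\|m-\bar m\|=o(n^{1/4})$. Omitting the truncation in Step 1 proves this on compact parameter sets.

**Corollary B.** *Consider an exponential family, with $\Theta$ as in Section 4, and let $K\subset\Theta$ be compact and convex. There are constants $C,r>0$ such that*

$$
|E_mT-E_{\bar m}T|\le C\,\frac{\|m-\bar m\|^2}{\sqrt n}
$$

*for all $n\ge2$, all symmetric tests $T$ and all $m\in K^n$ with $\max_i|m_i-\bar m|\le r$. The restriction involving $r$ is unnecessary if $2K-K=\{2s-t:s,t\in K\}$ is contained in $\Theta$, and in particular if $\Theta=\mathbb R^d$.*

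*Proof.* Suppose first that $2K-K\subset\Theta$. Choose a polytope in $\Theta$ that contains a neighbourhood of $2K-K$, and let $V$ be its vertex set. In terms of the original densities, for all $\theta\in K$,

$$
\frac{D_\theta(x)^2}{b(x)}\le C_1(1+|x|^2)^2\max_{t\in2K-K}e^{t\cdot x}\le C_2\sum_{v\in V}e^{v\cdot x}.
$$

The right-hand side is $\mu$-integrable. After the change of measure in Section 3, we therefore have $\sup_{\theta\in K}\|D_\theta\|_2\le B$ for some $0<B<\infty$.

Without truncation, Step 1 gives

$$
|\Lambda(g,f)|\le\frac{\|f\|_1\|g\|_2}{\sqrt{c(n-1)}}\qquad\text{whenever }\int g\,d\nu=0 .
$$

The three quotients in Step 2 have $L^2$ norm at most $B$. Hence (6), and with it (3), holds with $\varepsilon_n=B(1+B)/\sqrt{c(n-1)}$.

In general, choose $r>0$ so that the closed $6r$-neighbourhood of $K$ lies in $\Theta$. Cover $K$ by finitely many balls of radius $r$ centred in $K$. One of them contains $\bar m$, and all the $m_i$ then lie in the concentric closed ball $K'$ of radius $2r$. The set $2K'-K'$ is the concentric ball of radius $6r$, so the first case applies to $K'$. Take the largest of the finitely many resulting constants. ∎

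The exponent $1/4$ cannot be improved in general. For $X_i\sim N(m_i,1)$, the symmetric statistic $\sum_i(X_i-\bar X)^2$ has mean $n-1+\|m-\bar m\|^2$ and variance $2(n-1)+4\|m-\bar m\|^2$. By Chebyshev's inequality it gives a consistent test whenever $\|m-\bar m\|/n^{1/4}\to\infty$.
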